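\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjectureB}{Conjecture B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Sel}{\mathrm{Sel}_{p^\infty}}
\newcommand{\Rp}{R_{p^\infty}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
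\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Fine Selmer groups and congruent elliptic curves]{Fine Selmer Groups, Congruent Elliptic Curves and Anticyclotomic $\Zp$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_\infty$ be the anticyclotomic $\Zp$-extension of an imaginary quadratic field $K$. Matar conjectured that the fine Selmer group over $K_\infty$ of an elliptic curve over $K$ is cofinitely generated over $\Zp$. We show that for $p=3$ and $p=5$ this is true up to congruence, with no hypothesis on the curve and over every number field $F\supseteq K$. More precisely, for every $E/F$ a positive proportion of the curves in the family with $p$-torsion $E[p]$ have cofinitely generated fine Selmer group over $FK_\infty$. If $E$ is ordinary at $p$, the same is true of the full Selmer group, and these curves have finitely generated Mordell--Weil group over $FK_\infty$. For arbitrary odd $p$ we prove a version for twists of abelian varieties by characters of order $p$.
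\end{abstract}

\maketitle

\section{Introduction}

Fix an imaginary quadratic field $K$ and an odd prime $p$, and write $K_\infty$ for the anticyclotomic $\Zp$-extension of $K$. Let $F$ be a number field containing $K$. Put $F_\infty=FK_\infty$ and $\Gamma=\Gal(F_\infty/F)\cong\Zp$, and let $F_n$ be the layer of degree $p^n$.

Let $A/F$ be an abelian variety and $S$ a finite set of primes of $F$ which includes those above $p$ and those of bad reduction. With $F_S$ the maximal extension of $F$ unramified outside $S$, the fine Selmer group is
$$\Rp(A/F_\infty)=\ker\Big(H^1(F_S/F_\infty,A[p^\infty])\longrightarrow\prod_{w\mid S}H^1(F_{\infty,w},A[p^\infty])\Big).$$
Coates and Sujatha \cite{CS} conjectured that, for an elliptic curve, its cyclotomic counterpart is cofinitely generated over $\Zp$. Matar \cite{Matar} proposed the following analogue.

\begin{conjectureB}[Matar]
For every elliptic curve $E$ over $K$, the group $\Rp(E/K_\infty)$ is cofinitely generated over $\Zp$.
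\end{conjectureB}

For curves over $\Q$ satisfying the Heegner hypothesis and some further conditions, Matar showed that this amounts to the local non-triviality of Heegner points modulo $p$. Many vanishing theorems for anticyclotomic $\mu$-invariants of curves over $\Q$ are now known. They rest on the distribution of CM points; see \cite{Cornut, Vatsal, PW, Hsieh, Burungale, HL}. For reducible $E[p]$, and for criteria of an algebraic nature, see \cite{KR, NS}.

Conjecture B, however, concerns all curves over $K$. In general $E[p]$ is not isomorphic to its conjugate under $\Gal(K/\Q)$, and then CM points are not available. Our purpose is to prove results which apply to every residual representation.

Suppose that $p=3$ or $5$ and let $E/F$ be an elliptic curve. The elliptic curves equipped with a symplectic isomorphism of their $p$-torsion with $E[p]$ form a one-parameter family $E_t$ with $E_0=E$ (see \cite{RS} and section 3). Densities in $\cO_F$ are computed in boxes with respect to a $\Z$-basis. Our main result is the following.

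\begin{theorem*}
Let $p=3$ or $5$, let $E$ be any elliptic curve over $F$ and let $\varepsilon>0$.
\begin{enumerate}[(a)]
\item There are a residue class $\cA\subseteq\cO_F$ and a subset $\cA_0\subseteq\cA$ of relative density greater than $1-\varepsilon$ such that $\Rp(E_a/F_\infty)$ is cofinitely generated over $\Zp$ for all $a\in\cA_0$.
\item If $E$ has good ordinary reduction at the primes above $p$, then the same holds with $\Sel(E_a/F_\infty)$ in place of $\Rp(E_a/F_\infty)$. For these $a$ the group $E_a(F_\infty)$ is finitely generated and $\#\Sha(E_a/F_n)[p]$ is bounded in $n$.
\end{enumerate}
\end{theorem*}

Taking $F=K$, we see that for $p=3,5$ conjecture B holds for a positive proportion of the members of \emph{every} congruence family. The set $\cA_0$ also contains a full arithmetic progression $a_0+m\Z$ (theorem \ref{progression}).

For larger $p$ there are no such families of elliptic curves, but one can still produce congruences by twisting. Call a character $\chi$ of $G_K$ anticyclotomic if complex conjugation carries it to $\chi^{-1}$. If $\chi$ has order $p$, let $A_\chi$ be the twist of $A\otimes\Z[\zeta_p]$ by $\chi$. It satisfies $A_\chi[1-\zeta_p]\cong A[p]$.

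\begin{theorem*}
Let $p$ be any odd prime and $A/K$ an abelian variety with $A[p]$ absolutely irreducible. There are a set $\cP$ of inert primes, of positive density, and an integer $k_0$ with the following property. For each $k\geq k_0$ and almost all $(\ell_1,\dots,\ell_k)\in\cP^k$, the group $\Rp(A_\chi/K_\infty)$ is cofinitely generated over $\Zp$ for every anticyclotomic $\chi$ of order $p$ whose ramified primes, apart from $p$ and primes split in $K$, are exactly $\ell_1,\dots,\ell_k$.
\end{theorem*}

Here ``almost all'' is meant in the iterated sense: each $\ell_i$ has to avoid a set of density zero which depends on $\ell_1,\dots,\ell_{i-1}$.

These theorems fall short of deciding conjecture B for a given curve, because the method changes the curve. It exploits a difference between the two towers. Over the cyclotomic extension, cofinite generation of the fine Selmer group depends only on $E[p]$, so the analogue of part (a) would be equivalent to the Coates--Sujatha conjecture for $E/F$ at $p$. (For recent progress on that conjecture over $\Q$ see \cite{GZ, HY}.) In $K_\infty$, on the other hand, the inert primes split completely, and, as Iwasawa \cite{Iwasawa} observed, such primes influence $\mu$-invariants.

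Lowering the rank of a Selmer group by changing the local condition at a well chosen prime is a familiar technique; see \cite{BD, Zhang} for level raising and \cite{MR1, MR2} for twists. The families $E_t$ were used in cyclotomic Iwasawa theory by Greenberg and Vatsal \cite{GV}. We add two observations. First, over the fraction field of $\Fp[[\Gamma]]$ the dihedral structure of $\Gal(K_\infty/\Q)$ forces every non-zero cohomology class to be visible at inert primes, without any assumption of large image or conjugate self-duality. Secondly, bad reduction at an inert prime is a condition of codimension two on the parameter, so all unwanted inert primes can be avoided at once.

\section{Definitions and Control Theorems}

\subsection{Definitions}
We call a prime $v\nmid p$ of $F$ \emph{split} if the rational prime below it splits in $K$, and \emph{non-split} otherwise. We write $G_v$ for the absolute Galois group of $F_v$.

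\begin{lemma}\label{decomposition}
Non-split primes split completely in $F_\infty/F$. All other finite primes are finitely decomposed.
\end{lemma}

\begin{proof}
It suffices to treat $F=K$. The Frobenius element of a non-split prime in $\Gal(K_\infty/K)$ is both fixed and inverted by complex conjugation, so it is trivial. For split primes see \cite[Theorem 2]{Brink}. Some prime above $p$ ramifies in $K_\infty/K$, and hence all of them do, because $K_\infty/\Q$ is Galois.
\end{proof}

Let $\Omega=\Fp[[\Gamma]]$, let $\KK$ be its fraction field, and let $\kappa:G_F\to\Gamma\subset\Omega^\times$ be the tautological character. Let $M$ be an $\Fp[G_F]$-module of finite dimension $d$, with $M^*=\Hom(M,\mu_p)$. Put
$$V=M\otimes\KK(\kappa),\qquad V^*=M^*\otimes\KK(\kappa^{-1}).$$
Cohomology with these coefficients is continuous cohomology. Local duality, Poitou--Tate duality and the Euler characteristic formulas hold for $V$. As for $p$-adic representations, they follow from the case of finite coefficients by passing to the limit; see \cite[Chapter 5]{Nekovar}.

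If $v$ is finitely decomposed in $F_\infty$, then some element of $G_v$ acts on $V$ and on $V^*$ by scalars different from $1$. So $H^0(F_v,-)$ and $H^2(F_v,-)$ vanish on all subquotients of $V$. The local Euler characteristic formula then gives
\begin{equation}\label{split}
H^1(F_v,V)=0\quad\text{for split }v.
\end{equation}
If $v$ is non-split, then $\kappa$ is trivial on $G_v$ and $H^1(F_v,V)=H^1(F_v,M)\otimes\KK$.

A \emph{system of local conditions} $\cL$ on $M$ consists of the following data.
\begin{enumerate}[(i)]
\item For each non-split $v$, a subspace $\cL_v\subseteq H^1(F_v,M)$ with $\dim\cL_v=\dim H^0(F_v,M)$. For all but finitely many $v$ it is required to be the unramified subspace.
\item For each $v\mid p$, a $G_v$-submodule $M_v^+\subseteq M$.
\end{enumerate}
We say that $\cL$ is \emph{fine} if all the $M_v^+$ are zero, and \emph{ordinary} if $d=2$ and all the $M_v^+$ are lines.

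Choose a finite set $S$ containing the primes above $p$, the primes where $M$ ramifies, and the primes where $\cL_v$ is not the unramified subspace. Put $G_S=\Gal(F_S/F)$ and $V_v^+=M_v^+\otimes\KK(\kappa)$. We define
$$H(\cL)=\ker\Big(H^1(G_S,V)\to\bigoplus_{\substack{v\in S\\ \text{non-split}}}\frac{H^1(F_v,M)}{\cL_v}\otimes\KK\ \oplus\ \bigoplus_{v\mid p}H^1(F_v,V/V_v^+)\Big).$$
Let $H^*(\cL)\subseteq H^1(G_S,V^*)$ be the space defined by the orthogonal local conditions. Both are finite-dimensional over $\KK$. By (\ref{split}) and its analogue for $V^*$, neither changes when $S$ is enlarged.

The systems we need arise as follows. Let $B/F$ be an abelian variety. Let $\pi=p$, or let $\pi=1-\zeta_p$ if $\Z[\zeta_p]$ acts on $B$. Take $M=B[\pi]$ and, for non-split $v$,
$$\cL_v(B)=\ker\big(H^1(F_v,M)\to H^1(F_v,B[p^\infty])\big)\cong B(F_v)[p^\infty]/\pi.$$
This has the required dimension because $B(F_v)[p^\infty]$ is finite, and it is the unramified subspace at primes of good reduction. For $\pi=p$ it is the image of the Kummer map. We write $\cL^{\rm f}(B)$ for the resulting fine system.

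If $B=E$ is an elliptic curve with good ordinary reduction above $p$, we write $\cL^{\rm o}(E)$ for the ordinary system with the same $\cL_v$ and with $M_v^+$ the $p$-torsion of the formal group $\hat E_v$.

\subsection{Control Theorems}

\begin{proposition}\label{dimension}
If $\cL$ is fine, then $\dim H^*(\cL)=\dim H(\cL)+d\,[F:K]$. If $\cL$ is ordinary, then $\dim H^*(\cL)=\dim H(\cL)$.
\end{proposition}

\begin{proof}
Neither $V$ nor $V^*$ has non-zero $G_F$-invariants. By the Greenberg--Wiles formula, $\dim H(\cL)-\dim H^*(\cL)$ is therefore the sum, over $v\in S$ and $v\mid\infty$, of the dimension of the local condition minus $\dim H^0(F_v,V)$. The finite primes not above $p$ contribute $0$. A prime $v\mid p$ contributes $\dim H^1(F_v,V_v^+)=[F_v:\Qp]\dim M_v^+$. There are $[F:K]$ infinite places, all complex, and each contributes $-d$.
\end{proof}

\begin{theorem}\label{control}
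With the notation above, the following hold.
\begin{enumerate}[(a)]
\item If $H(\cL^{\rm f}(B))=0$, then $\Rp(B/F_\infty)$ is cofinitely generated over $\Zp$.
\item If $H(\cL^{\rm o}(E))=0$, then $\Sel(E/F_\infty)$ is cofinitely generated over $\Zp$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (b) put $B=E$ and $\pi=p$. Let $\cL$ be the system in question, and let $S$ contain the bad primes of $B$. For $X=\Omega$, $\KK$ or $\KK/\Omega$, with Galois action through $\kappa$, consider the localization map $f_X:I(X)\to J(X)$, where $I(X)=H^1(G_S,M\otimes X)$ and
$$J(X)=\bigoplus_{\substack{v\in S\\ \text{non-split}}}\frac{H^1(F_v,M)}{\cL_v}\otimes X\ \oplus\ \bigoplus_{v\mid p}H^1(F_v,(M/M_v^+)\otimes X).$$
The hypothesis says that $f_\KK$ is injective.

We first show that $\Sigma=\ker f_{\KK/\Omega}$ is finite. The cokernel of $I(\KK)\to I(\KK/\Omega)$ is the torsion submodule of the finitely generated $\Omega$-module $H^2(G_S,M\otimes\Omega)$, so it is finite. If $x\in I(\KK)$ maps into $\Sigma$, then $f_\KK(x)$ lies in the image of the finitely generated module $J(\Omega)$. Since $f_\KK$ is injective, these $x$ form a finitely generated $\Omega$-module. Its image in the torsion module $I(\KK/\Omega)$ is finite. Hence $\Sigma$ is finite.

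As a $\Gamma$-module, $\KK/\Omega$ is isomorphic to the module of locally constant functions $\Gamma\to\Fp$. Shapiro's lemma thus identifies $\Sigma$ with the group of classes in $H^1(F_S/F_\infty,M)$ which satisfy two conditions:
\begin{enumerate}[(1)]
\item at each $w$ above a non-split $v\in S$, where $F_{\infty,w}=F_v$, the class lies in $\cL_v$;
\item at each $w$ above $v\mid p$, it has trivial image in $H^1(F_{\infty,w},M/M_v^+)$.
\end{enumerate}

Let $U$ be $\Rp(B/F_\infty)$ in case (a) and $\Sel(E/F_\infty)$ in case (b). The group $H^1(F_S/F_\infty,M)$ surjects onto $H^1(F_S/F_\infty,B[p^\infty])[\pi]$. Let $\Sigma'$ be the preimage of $U[\pi]$. Elements of $U$ are locally trivial at the primes above $S$ that do not divide $p$, so elements of $\Sigma'$ satisfy (1).

For $v\mid p$ put $D_v=B[p^\infty]$ in case (a) and $D_v=E[p^\infty]/\hat E_v[p^\infty]$ in case (b). Then $D_v[\pi]=M/M_v^+$. Elements of $U$ have trivial image in $H^1(F_{\infty,w},D_v)$. In case (b) this is because the formal group has finite index in each $E(F_{n,w})$, so that every local Kummer class is represented by a cocycle with values in $\hat E_v[p^\infty]$. The kernel of
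$$H^1(F_{\infty,w},M/M_v^+)\to H^1(F_{\infty,w},D_v)$$
is the finite group $H^0(F_{\infty,w},D_v)/\pi$, and there are only finitely many $w$ above $p$. So (2) holds on a subgroup of finite index in $\Sigma'$.

It follows that $\Sigma'$ is finite. Hence $U[\pi]$ and $U[p]$ are finite, which proves the theorem.
\end{proof}

\begin{corollary}\label{MW}
If $H(\cL^{\rm o}(E))=0$, then $E(F_\infty)$ is finitely generated and $\#\Sha(E/F_n)[p]$ is bounded.
\end{corollary}

\begin{proof}
The field $F_\infty$ embeds in $F_v$ for a non-split $v$, so $E(F_\infty)_{\rm tors}$ is finite, say of order $h$. Therefore $\Sel(E/F_n)\to\Sel(E/F_\infty)$ has kernel of order at most $h$. By the theorem, $\#\Sel(E/F_n)[p]$ is bounded. This bounds both $\#\Sha(E/F_n)[p]$ and the rank of $E(F_n)$.

Choose $n$ for which the rank is maximal. If $P\in E(F_\infty)$, then $gP-P$ is torsion for all $g\in\Gal(F_\infty/F_n)$, so $hP\in E(F_n)$. Thus $E(F_\infty)$ is finitely generated.
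\end{proof}

\section{Proofs of Main Theorems}

Let $L$ be a finite Galois extension of $\Q$ containing $F(M,\mu_p)$. Let $\cP$ be the set of primes $\ell\neq p$, unramified in $L$, whose Frobenius class in $\Gal(L/\Q)$ is that of complex conjugation. It has positive density.

Every $\ell\in\cP$ is inert in $K$. If $\lambda$ is a prime of $F$ above $\ell$, then $G_\lambda$ acts trivially on $\mu_p$, $V$ and $V^*$. An unramified class $x$ at $\lambda$ is therefore determined by the vector $x(\Fr_\lambda)$. The next proposition is the key step.

\begin{proposition}\label{chebotarev}
Let $W=V$ or $V^*$, and let $H$ be a non-zero subspace of $H^1(G_S,W)$. For all $\ell\in\cP$ outside a set of density zero, and all $\lambda\mid\ell$, the map
$$H\to W,\qquad x\mapsto x(\Fr_\lambda)$$
is non-zero. If $M$ is absolutely irreducible, then outside a set of density zero it has rank $\min(\dim H,d)$.
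\end{proposition}

\begin{proof}
Enlarge $S$ so that it consists of all the primes above a set of rational primes which includes those ramified in $L$. Put $L_\infty=LK_\infty$. Let $\tilde L$ be the maximal abelian extension of $L_\infty$ of exponent $p$ unramified outside $S$. It is Galois over $\Q$. Put $\cG=\Gal(\tilde L/\Q)$ and $N=\Gal(\tilde L/L_\infty)$, and write $N$ additively.

Let $\gamma$ be a topological generator of $\Gal(L_\infty/L)$. It is central in $\Gal(L_\infty/K)$ and acts on $W$ by a scalar $u$ of infinite order.

\emph{Step 1: coordinates.} If $z$ is a $1$-cocycle of $\Gal(L_\infty/F)$ in $W$, then $z(g\gamma)=z(\gamma g)$ gives $(u-1)z(g)=(g-1)z(\gamma)$. So $z$ is a coboundary. Hence restriction embeds $H$ into the space of continuous $G_F$-equivariant homomorphisms $N\to W$.

For the first assertion, choose $0\neq x\in H$ and a coordinate $y_1:N\to\KK$ of $x$ which is not identically zero. Put $q=1$ and $P(Y_1)=Y_1$.

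For the second assertion, choose independent $x_1,\dots,x_s\in H$, where $s=\min(\dim H,d)$. The $\KK$-span of the image of $(x_1,\dots,x_s):N\to W^s$ is $G_F$-stable. If it were a proper subspace, then by absolute irreducibility it would be killed by a non-zero map $(w_i)\mapsto\sum c_iw_i$ with $c_i\in\KK$. This would contradict independence. So the $q=sd$ coordinates $y_1,\dots,y_q$ of the $x_i$ are linearly independent over $\KK$. Let $P$ be an $s\times s$ minor in these coordinates.

In both cases we have a map $y=(y_1,\dots,y_q):N\to\KK^q$ with independent components and $y(\gamma\sigma)=u\,y(\sigma)$, together with a non-zero homogeneous polynomial $P$. We must show that $P(y(\Fr_\lambda))\neq0$ for almost all $\ell$.

\emph{Step 2: the fixed part of an involution.} Let $c\in\cG$ be an involution which is non-trivial on $K$, and let $N^+$ be its group of fixed points on $N$. We claim that the $y_i$ remain independent on $N^+$.

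Suppose that a linear combination $z$ vanishes on $N^+$. Then $z(c\sigma)=-z(\sigma)$ for all $\sigma\in N$. Since $c\gamma=\gamma^{-1}c$ in $\Gal(L_\infty/\Q)$, we get
$$u\,z(\sigma)=z(\gamma\sigma)=-z(c\gamma\sigma)=-z(\gamma^{-1}c\sigma)=u^{-1}z(\sigma).$$
As $u^2\neq1$, this forces $z=0$ on $N$, and the claim follows.

The element $\theta=\gamma+\gamma^{-1}-2$ commutes with $c$, so $N^+$ is a module over $\Omega^+=\Fp[[\theta]]$. Embed $\Omega^+$ in $\Omega$ by $\theta\mapsto u+u^{-1}-2$. Then $\Omega$ is finite over $\Omega^+$, and $y$ is $\Omega^+$-linear. The compact module $y(N^+)$ is therefore free of finite rank over $\Omega^+$, and by the claim it spans $\KK^q$.

In terms of a basis of $y(N^+)$, the function $P$ is thus given by a non-zero polynomial with coefficients in $\KK$. The zero set of such a polynomial in a power of $\Omega^+$ has Haar measure zero, by induction on the number of variables. Hence $P\circ y$ is non-zero almost everywhere on $N^+$.

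\emph{Step 3: Frobenius elements.} Let $\cC\subset\cG$ be the open and closed set of elements which restrict to a complex conjugation on $L$. An element $\tau\in\cC$ has order two on both $L$ and $K_\infty$, so $\tau^2\in N$. Consider the closed set
$$\cC_0=\{\tau\in\cC: P(y(\tau^2))=0\}.$$
Each coset $\tau N\subset\cC$ contains the involution $c=\tau^p$. For $\sigma\in N$, the square of the element $c\cdot\sigma$ of $\cG$ is $(1+c)\sigma$, and $1+c:N\to N^+$ is a surjective homomorphism. By step 2, $\cC_0$ meets every coset of $N$ in a null set. So $\cC_0$ has measure zero.

Since $P$ is homogeneous, $\cC_0$ is stable under conjugation by $\Gal(\tilde L/L)$. The union of its $\cG$-conjugates is therefore a finite union, and is again closed of measure zero. Applying the Chebotarev density theorem to the finite quotients of $\cG$, we see that the primes whose Frobenius class lies in this union have density zero.

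Let $\ell\in\cP$ be any other prime not lying below $S$, and let $\lambda\mid\ell$. The Frobenius element $\tau$ of a prime of $\tilde L$ above $\lambda$ lies in $\cC\setminus\cC_0$, and $\Fr_\lambda=\tau^2$. This completes the proof.
\end{proof}

\begin{lemma}\label{lowering}
Let $\lambda\mid\ell\in\cP$. Let $\cL$ and $\cL'$ be systems which agree away from $\lambda$, with $\cL_\lambda$ the unramified subspace.
\begin{enumerate}[(a)]
\item Suppose that $M=E[p]$, identified with $M^*$ by the Weil pairing, and that $\cL'_\lambda=\Hom(G_\lambda,C)$ for a line $C\subset M$. If $x^*(\Fr_\lambda)\notin C\otimes\KK$ for some $x^*\in H^*(\cL)$, then
$$H(\cL')=\{x\in H(\cL): x(\Fr_\lambda)\in C\otimes\KK\}.$$
\item Suppose that $\cL'_\lambda\cap\cL_\lambda=0$. If evaluation at $\Fr_\lambda$ maps $H^*(\cL)$ onto $V^*$, then
$$H(\cL')=\{x\in H(\cL): x(\Fr_\lambda)=0\}.$$
\end{enumerate}
\end{lemma}

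\begin{proof}
In both cases the right side is contained in the left. For the converse it suffices to show that every $x\in H(\cL')$ is unramified at $\lambda$.

Let $x^*\in H^*(\cL)$. The local Tate pairings of $x$ and $x^*$ sum to zero, and they vanish away from $\lambda$. So the pairing at $\lambda$ vanishes too. The class $x^*$ is unramified at $\lambda$. Hence this pairing is a non-zero constant times $\langle x(\iota),x^*(\Fr_\lambda)\rangle$, where $\iota$ generates the tame inertia group.

In case (a) we have $x(\iota)\in C\otimes\KK$, a line which is its own orthogonal complement, so $x(\iota)=0$. In case (b) the vector $x(\iota)$ is orthogonal to all of $V^*$, so again $x(\iota)=0$.
\end{proof}

Now let $p=3$ or $5$, let $E/F$ be an elliptic curve and put $M=E[p]$. Let $Y/F$ be the fine moduli space of elliptic curves $E'$ with an isomorphism $E'[p]\cong M$ respecting the Weil pairings, and let $\cE\to Y$ be the universal curve.

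The compactification of $Y$ is a twist of $X(p)$, which has genus zero, and it has the rational point $(E,\mathrm{id})$. Identify it with $\mathbb P^1_F$ by a coordinate $t$ such that this point is $t=0$ and $t=\infty$ is not a cusp. Let $\delta\in\cO_F[t]$ be a polynomial whose roots are the cusps. We write $E_a$ for the fibre of $\cE$ at $t=a$, and we always identify $E_a[p]$ with $M$.

Fix an integer $N_0$, divisible by $p$ and by the discriminant of $K$, with the following two properties. The constant and leading coefficients of $\delta$ are units in $\cO_F[1/N_0]$, and $\cE$ extends to an elliptic curve over the complement of $\delta=0$ in $\mathbb P^1$ over $\cO_F[1/N_0]$. Thus, for $v\nmid N_0$ and $a\in Y(F_v)$,
\begin{equation}\label{good}
E_a\text{ has good reduction unless $a$ is integral and }v\mid\delta(a).
\end{equation}

\begin{lemma}\label{local}
The family $E_t$ has the following local properties.
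\begin{enumerate}[(a)]
\item For non-split $v$, the subspace $\cL_v(E_a)$ is a locally constant function of $a\in Y(F_v)$.
\item Suppose that $E$ has good ordinary reduction at $v\mid p$. For $a\in F_v$ close to $0$ so does $E_a$, and the formal groups of $E$ and $E_a$ define the same line in $M$.
\item Let $\lambda\mid\ell\in\cP$ with $\ell\nmid N_0$, and let $C\subset M$ be a line. There is an integral $a\in Y(F_\lambda)$ with $\cL_\lambda(E_a)=\Hom(G_\lambda,C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $j$ with $E_a(F_v)[p^j]=E_a(F_v)[p^{j-1}]$. Then $\cL_v(E_a)$ is the kernel of $H^1(F_v,M)\to H^1(F_v,E_a[p^j])$. Both this kernel and the condition on $j$ depend only on the $G_v$-module $E_a[p^j]$ together with the embedding of $M$ in it.

The scheme of isomorphisms between $\cE[p^j]$ and $E_a[p^j]$ which are the identity on $M$ is finite \'etale over $Y_{F_v}$. It has an $F_v$-point above $a$. By the implicit function theorem it has one above every nearby point.

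(b) Near $t=0$, take a Weierstrass equation for $\cE$ which specializes to a minimal equation of $E/F_v$. For small $a$ the equation of $E_a$ is integral and has the same reduction. Each non-zero element of $M$ gives a section of $\cE$ defined over $F_v(M)$, whose $x$-coordinate is continuous in $a$. The section lies in the formal group exactly when this coordinate is not integral, and this is a locally constant condition.

(c) Let $\varpi$ be a uniformizer of $F_\lambda$. Since $\mu_p\subset F_\lambda$, the Tate curve with parameter $\varpi^p$ has all its $p$-torsion rational. So there is a symplectic $G_\lambda$-isomorphism from its $p$-torsion to $M$ which takes $\mu_p$ to $C$. This defines a point $a\in Y(F_\lambda)$, which is integral by (\ref{good}). As $F_\lambda^\times$ surjects onto $E_a(F_\lambda)$, the Kummer image is the image of $H^1(F_\lambda,\mu_p)$, namely $\Hom(G_\lambda,C)$.
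\end{proof}

We shall use Ekedahl's sieve in the following form (\cite{Ekedahl}, \cite[Lemma 21]{PS}).

\begin{lemma}\label{sieve}
Let $f,g\in\Z[x_1,\dots,x_e]$ be coprime in $\Q[x_1,\dots,x_e]$. The set of $x\in\Z^e$ for which $f(x)$ and $g(x)$ have a common prime factor greater than $Z$ has upper density tending to $0$ as $Z\to\infty$.
\end{lemma}

To apply it, identify $\cO_F$ with $\Z^e$, where $e=[F:\Q]$, and write $\cO_K=\Z[\omega]$. Define $f,g\in\Z[x_1,\dots,x_e]$ by
$$N_{F/K}\,\delta(a)=f(a)+g(a)\,\omega.$$
If $\Phi$ is the set of embeddings of $F$ into $\overline\Q$ which are the identity on $K$, then
\begin{equation}\label{factor}
f+g\omega=\prod_{\sigma\in\Phi}\delta^\sigma(\sigma a),\qquad f+g\bar\omega=\prod_{\sigma\notin\Phi}\delta^\sigma(\sigma a).
\end{equation}
The linear forms $\sigma a$ are independent, so these two products involve disjoint sets of variables. Hence $f$ and $g$ are coprime. Moreover, if $\ell$ is inert in $K$, then
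\begin{equation}\label{codim}
\delta(a)\text{ is not prime to }\ell\quad\Longrightarrow\quad \ell\mid f(a)\ \text{ and }\ \ell\mid g(a).
\end{equation}

We can now prove the first theorem of the introduction.

\begin{theorem}\label{main1}
Let $p=3$ or $5$, let $E$ be an elliptic curve over $F$ and let $\varepsilon>0$.
\begin{enumerate}[(a)]
\item There are a residue class $\cA\subseteq\cO_F$ and a subset $\cA_0\subseteq\cA$ of relative density greater than $1-\varepsilon$ such that $\Rp(E_a/F_\infty)$ is cofinitely generated over $\Zp$ for all $a\in\cA_0$.
\item If $E$ has good ordinary reduction at the primes above $p$, then the same holds for $\Sel(E_a/F_\infty)$. For these $a$ the group $E_a(F_\infty)$ is finitely generated and $\#\Sha(E_a/F_n)[p]$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cL(\cdot)$ for $\cL^{\rm f}(\cdot)$ in case (a) and for $\cL^{\rm o}(\cdot)$ in case (b). Put $\cL_0=\cL(E)$ and $r=\dim H(\cL_0)$. We construct systems $\cL_1,\dots,\cL_r$ with $\dim H(\cL_i)=r-i$.

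Suppose that $\cL_{i-1}$ has been constructed, with $i\leq r$. Then $H(\cL_{i-1})\neq0$, and $H^*(\cL_{i-1})\neq0$ by proposition \ref{dimension}. Proposition \ref{chebotarev} gives a prime $\ell_i\in\cP$ not dividing $N_0\ell_1\cdots\ell_{i-1}$, a prime $\lambda_i\mid\ell_i$, and classes $x\in H(\cL_{i-1})$, $x^*\in H^*(\cL_{i-1})$ with non-zero values at $\Fr_{\lambda_i}$.

Each of these two values lies in $C\otimes\KK$ for at most one line $C\subset M$. There are $p+1\geq4$ lines, so we can choose a line $C_i$ such that $C_i\otimes\KK$ contains neither value. Let $\cL_i$ be obtained from $\cL_{i-1}$ by replacing the condition at $\lambda_i$ with $\Hom(G_{\lambda_i},C_i)$, which has the required dimension $2$. By lemma \ref{lowering}(a), $H(\cL_i)$ is a hyperplane in $H(\cL_{i-1})$. In the end $H(\cL_r)=0$.

By theorem \ref{control} and corollary \ref{MW}, it remains to find enough $a\in\cO_F$ with $\cL(E_a)=\cL_r$. Put $N_1=N_0\ell_1\cdots\ell_r$. We require $a$ to be $\lambda_i$-adically close to the point which lemma \ref{local}(c) attaches to $C_i$, for each $i$, and to be close to $0$ at all other primes dividing $N_1$. By the Chinese remainder theorem these requirements hold on a residue class modulo a power of $N_1$. On this class $\delta(a)\neq0$. By lemma \ref{local}, the systems $\cL(E_a)$ and $\cL_r$ agree above $p$ and at all non-split primes dividing $N_1$.

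Every other non-split prime lies above an inert prime $\ell\nmid N_1$. Say that $a$ is \emph{good at $\ell$} if $\delta(a)$ is prime to $\ell$. In that case both systems are unramified at the primes above $\ell$, by (\ref{good}). Note that no condition is needed at the split primes outside $N_1$.

The primes above $\ell$ have norm at least $\ell^2$. So the proportion $s_\ell$ of classes modulo $\ell$ which are not good satisfies $s_\ell\leq e\deg(\delta)/\ell^2$. Choose $Z$ with $\sum_{\ell>Z}s_\ell<\varepsilon$, where here and below $\ell$ runs over the inert primes not dividing $N_1$. Shrink our residue class by imposing $a\equiv0\pmod\ell$ for all such $\ell\leq Z$, and call the result $\cA$. Since $\delta(0)$ is a unit outside $N_0$, the elements of $\cA$ are good at these $\ell$.

Let $\cA_0$ be the set of $a\in\cA$ which are good at every $\ell$. For these $a$ we have $\cL(E_a)=\cL_r$. The elements of $\cA$ which are good at all $\ell\leq Z'$ have relative density $\prod_{Z<\ell\leq Z'}(1-s_\ell)$. By (\ref{codim}) and lemma \ref{sieve}, those which fail to be good at some $\ell>Z'$ have upper density tending to $0$ as $Z'\to\infty$. Hence $\cA_0$ has relative density $\prod_{\ell>Z}(1-s_\ell)>1-\varepsilon$.
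\end{proof}

We turn to the second theorem. Let $p$ be any odd prime, $F=K$ and $M=A[p]$. We choose $L$ large enough to contain the $p$-th roots of all $\alpha\in K^\times$ for which $(\alpha)$ is the $p$-th power of an ideal. Such $\alpha$ form a finite group modulo $p$-th powers. We also remove from $\cP$ the primes at which $A$ has bad reduction.

This choice of $L$ ensures that the characters in the theorem exist. Indeed, let $\ell\in\cP$. Every such $\alpha$ prime to $\ell$ is a $p$-th power modulo $\ell$. So $(\cO_K/\ell)^\times\otimes\Fp$ injects into the ray class group of conductor $\ell$ modulo $p$-th powers. Since $\ell\equiv-1\pmod p$, the former group has order $p$ and is inverted by complex conjugation $c$. Hence there is a character $\psi$ of order $p$ ramified exactly at $\ell$, and $\psi/\psi^c$ is anticyclotomic and ramified exactly at $\ell$. Products of such characters have any prescribed ramification set in $\cP$.

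\begin{theorem}\label{main2}
Suppose that $A[p]$ is absolutely irreducible, and let $k$ be a positive integer with $2k\dim A\geq\dim H(\cL^{\rm f}(A))$. For almost all $(\ell_1,\dots,\ell_k)\in\cP^k$, in the iterated sense, $\Rp(A_\chi/K_\infty)$ is cofinitely generated over $\Zp$ for every anticyclotomic character $\chi$ of order $p$ whose ramified non-split primes are exactly $\ell_1,\dots,\ell_k$.
\end{theorem}

\begin{proof}
Put $\pi=1-\zeta_p$. We have $A_\chi[p^\infty]=A[p^\infty]\otimes\Z[\zeta_p](\chi)$ and $A_\chi[\pi]=A[p]\otimes\pi^{p-2}\cong M$. We first compare the local conditions of $A_\chi$ with those of $A$.

Let $v$ be a non-split prime at which $\chi$ is unramified. Then $\chi$ is trivial on $G_v$, by the argument of lemma \ref{decomposition}. The elements $1,\pi,\dots,\pi^{p-2}$ form a $\Z$-basis of $\Z[\zeta_p]$. So $A[p^\infty]\otimes\pi^{p-2}$ is a direct summand of the $G_v$-module $A_\chi[p^\infty]$, and $\cL_v(A_\chi)=\cL_v(A)$.

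Now let $\lambda=\ell_i\cO_K$, and choose $\iota$ in the inertia group with $\chi(\iota)=\zeta_p$. Since $A$ has good reduction at $\lambda$, the element $\iota-1$ acts on $A_\chi[p^\infty]$ as $-\pi$. Thus $H^0(K_\lambda,A_\chi[p^\infty])=M$, and the class in $\cL_\lambda(A_\chi)$ attached to $b\in M$ takes the value $-b$ at $\iota$. Therefore $\cL_\lambda(A_\chi)$ is a complement to the unramified subspace.

It now suffices to prove the following for almost all $(\ell_1,\dots,\ell_i)$. If $\cL$ is obtained from $\cL^{\rm f}(A)$ by replacing the conditions at $\ell_1,\dots,\ell_i$ with arbitrary complements of the unramified subspaces, then
$$\dim H(\cL)=\max(r-id,\,0),\qquad r=\dim H(\cL^{\rm f}(A)),\quad d=2\dim A.$$
We use induction on $i$. Given $\ell_1,\dots,\ell_i$, there are only finitely many such systems $\cL$, and each has $\dim H^*(\cL)\geq d$ by proposition \ref{dimension}. Apply proposition \ref{chebotarev} to all of them. For $\ell_{i+1}$ outside a set of density zero, evaluation at Frobenius maps each $H^*(\cL)$ onto $V^*$ and has rank $\min(\dim H(\cL),d)$ on $H(\cL)$. Lemma \ref{lowering}(b) then gives the formula for $i+1$.

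Taking $i=k$ we get $H(\cL^{\rm f}(A_\chi))=0$, and theorem \ref{control}(a) completes the proof.
\end{proof}

\section{Families verifying Conjecture B}

A line in general position misses a subvariety of codimension two. This gives families in which there are no exceptional members at all.

\begin{theorem}\label{progression}
In either part of theorem \ref{main1}, the set $\cA_0$ contains an arithmetic progression $a_0+m\Z$ with $m$ a positive integer. In particular, for $p=3$ or $5$ and any $E/K$, there are $a_0$ and $m$ such that conjecture B holds for $E_{a_0+mn}$ for every $n\in\Z$.
\end{theorem}

\begin{proof}
For $a_0\in\cO_F$, substitute $a=a_0+X$ in the two products in (\ref{factor}). The resulting polynomials in $X$ have a common root only if $\sigma a_0-\sigma'a_0$ is the difference of a root of $\delta^\sigma$ and a root of $\delta^{\sigma'}$, for some $\sigma\in\Phi$ and $\sigma'\notin\Phi$. This confines $a_0$ to finitely many proper affine $\Q$-subspaces of $F$. As $\cA_0$ has positive density, we can choose $a_0\in\cA_0$ outside them.

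The polynomials $f(a_0+X)$ and $g(a_0+X)$ are then coprime in $\Q[X]$. So the ideal they generate in $\Z[X]$ contains a positive integer $b$. Let $m$ be the product of $b$ and the modulus of $\cA$, and let $a\in a_0+m\Z$. Then $a\in\cA$.

Suppose that $a$ is not good at an inert prime $\ell\nmid N_1$. By (\ref{codim}) we have $\ell\mid b$, so $a\equiv a_0\pmod\ell$. This is impossible, because $a_0$ is good at $\ell$. Hence $a\in\cA_0$.
\end{proof}

The map $a\mapsto j(E_a)$ has degree $12$ for $p=3$ and degree $60$ for $p=5$. Each of these families therefore contains infinitely many curves which are pairwise non-isomorphic over $\overline\Q$.

\end{document}
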